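# Multimer liquids of polar molecules at every rational population ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that polar molecules in two parallel wires can form a locked liquid at any prescribed rational ratio of the two populations. The result concerns the continuum Hamiltonian with the full dipolar interaction, for strong unequal dipoles and closely spaced wires. It holds for bosons and fermions and for any mass ratio. The liquid is compressible, its composition is protected by a gap independent of system size, and its one-body correlations decay faster than any power. We give explicit bounds on the gaps. At strong coupling the locked phases fill a complete devil's staircase.

---

A one-dimensional mixture can lose one of its two sound modes when its densities are commensurate. Bosonization predicts that the remaining mode describes a liquid of multimers, each containing $p$ particles of one species and $q$ of the other [1,2]. Dalmonte, Zoller and Pupillo proposed polar molecules in two wires as a realization [3]. They found a trimer liquid numerically on a lattice, for hopping ratios $t_2/t_1\lesssim0.2$. They left larger multimers open, since phase separation or collapse might intervene.

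Numerical evidence in other mixtures also centers on trimers, stabilized by unequal masses [2,4] or by pair hopping [5]. Ref. [2] noted that long-range repulsion might favor locking without a velocity asymmetry. Few-body dipolar complexes [6] and clustered phases of tilted dipoles [7] have been studied as well. Locking at all rational fillings is known for classical lattice gases [8,9] and has been examined for dipoles in optical lattices [10]. There the external lattice also gaps the sound mode, as it does in the rigorous Mott gap of Ref. [11]. We know of no proof of a multimer liquid of dipolar molecules at any unequal ratio.

In this Letter we give such a proof for all coprime $p,q$. It needs neither an optical lattice nor unequal masses, and it excludes collapse and demixing. There are two main ingredients. First, the interaction between clusters stays convex after the chain has relaxed elastically. Second, a soliton can be located at a kinetic-energy cost independent of the length of the system.

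We use the model of Ref. [3] without the periodic potential, with couplings $d_\alpha d_\beta$ as in its lattice version. Lengths are measured in a unit $a$, which will be close to the spacing in wire 1, and energies in $d_1^2/a^3$. With coordinates $x_k$ in wire 1 and $y_j$ in wire 2,

$$
H=-\frac{\gamma_1}{2}\sum_k\partial_{x_k}^2-\frac{\gamma_2}{2}\sum_j\partial_{y_j}^2+U,
$$

$$
U=\sum_{k<l}\frac1{|x_k-x_l|^3}+\sum_{i<j}\frac{\epsilon^2}{|y_i-y_j|^3}+\epsilon\sum_{k,j}V_g(x_k-y_j),\qquad V_g(z)=\frac{z^2-2g^2}{(z^2+g^2)^{5/2}}. \tag{1}
$$

Here $\epsilon=d_2/d_1$, $g$ is the distance between the wires, $\gamma_\alpha=\hbar^2a/(m_\alpha d_1^2)$ and $\gamma=\max_\alpha\gamma_\alpha$. Molecules in one wire cannot pass each other. We therefore label them in increasing order, and the spectrum does not depend on their statistics.

Fix $\nu=q/p=\kappa+\rho$, with $\kappa$ an integer and $0\le\rho<1$, and put

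$$
Q=pN_2-qN_1,\qquad \hat\Omega=H-\mu_1N_1-\mu_2N_2 .
$$

Let $\Omega_0$ be the lowest eigenvalue of $\hat\Omega$ over all particle numbers. The excess energy of a normalized state is $Y=\langle\hat\Omega\rangle-\Omega_0$. The molecules move in $[0,L]$. To avoid edge defects, we continue the system outside this interval by frozen copies of the classical pattern constructed below. These walls do not affect the thermodynamic limit.

**Theorem.** *Fix coprime $p,q\ge1$ and $0<\theta<1$. Take $\epsilon$ small enough, then $g$ small enough, then $\gamma$ small enough. There are an open set $\mathcal O$ of chemical potentials and a constant $\Delta_0>0$ such that the following hold in $\mathcal O$ for all large $L$.*

*(i) Every state with $Q\neq0$ has $Y\ge\Delta_0$. Ground states therefore have $N_2/N_1=q/p$ exactly.*

*(ii) $\mathcal O$ contains a segment of constant $p\mu_1+q\mu_2$ along which $\mu_2$ varies by $\theta\Delta_\nu$, with $\Delta_\nu>0$ given by Eqs. (2) and (4). At its midpoint, $Y\ge\theta\Delta_\nu|Q|/2p$.*

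*(iii) The thermodynamic pressure depends only on $p\mu_1+q\mu_2$, and is strictly convex in this variable. The phase is thus compressible, and no phase of another composition coexists with it.*

*(iv) Let $f,f'$ be normalized functions supported in unit intervals a distance $R$ apart. In any ground state, $|\langle\psi_\alpha^\dagger(f)\psi_\alpha(f')\rangle|\le Ce^{-c\sqrt R}$, uniformly in $L$. For fermions the same bound holds for the correlator of any product of such annihilation operators that changes $Q$.*

*Integer ratios* give compact composites. Let $E_n$ be the minimum classical energy of one strong dipole and $n$ weak ones at $g=1$. For $\nu=\kappa$, each strong dipole carries $\kappa$ weak ones, and

$$
\Delta_\kappa=g^{-3}\,(E_{\kappa+1}+E_{\kappa-1}-2E_\kappa). \tag{2}
$$

The case $\kappa=2$ is the trimer liquid. The cases $\kappa=3,4,\dots$ are liquids of tetramers, pentamers and so on.

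*Fractional ratios* require an ordered mixture of clusters with $\kappa$ and $\kappa+1$ weak dipoles. The direct repulsion between the extra dipoles and the interaction mediated by the lattice of clusters are both of order $\epsilon^2$. Their sum is $\epsilon^2J_n$ at a separation of $n$ clusters, with Fourier transform

$$
\hat J(\omega)=2\sum_{n\ge1}\frac{1+\cos n\omega}{n^3}-\frac32\,\frac{\big(\sum_{n\ge1}n^{-4}\sin n\omega\big)^2}{\sum_{n\ge1}n^{-5}(1-\cos n\omega)} . \tag{3}
$$

We show that $J''_n=J_{n+1}-2J_n+J_{n-1}$ is positive for every $n\ge2$. For $p\ge2$,

$$
\Delta_\nu=\epsilon^2w_p,\qquad w_p=\sum_{l\ge1}lp\,J''_{lp},\qquad w_p\simeq\frac{\pi^4}{30\,p^4}\quad(p\to\infty). \tag{4}
$$

The widths $w_p$ add up to the whole limiting interval of chemical potential between two neighboring integer phases. For $p\ge2$ the multimer is a unit cell of $p$ clusters, rather than an isolated bound state.

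*Quantum fluctuations* create virtual defect pairs at finite density, and the sound mode prevents an expansion around a gapped state. We argue variationally instead. If $Q\ne0$, every configuration contains a defect. We locate one by a sequence of weak position measurements and replace its surroundings by the ideal pattern. The energy released is bounded below, while the cost of the measurements vanishes with $\gamma$, uniformly in $L$.

The thresholds on $\epsilon$, $g$ and $\gamma$ depend on $p,q$ and are not evaluated, so we make no claim about the couplings available in experiments. We also do not prove the algebraic decay expected for the full multimer correlator. Within these limits, the theorem establishes the family of locked liquids proposed in Ref. [3].

---

## Supplementary material

Parameters are fixed in this order:

1. $\nu$ and $\theta$, then $\epsilon$;
2. a large integer $K$ and a small tolerance $\delta$;
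3. $g$ and a small width $\tau$;
4. a measurement precision $\eta$, then $\gamma$.

Unless stated otherwise, positive constants $c,C$ depend only on step 1, and $c'$ may also depend on step 2. A term $o(1)$ is made arbitrarily small by steps 3 and 4. Nothing depends on $L$.

### Formation of clusters

Set $g=1$ for the moment. The potential $V_1$ has its minimum $-2$ at the origin and is negative only for $|z|<\sqrt2$. Placing $n$ weak dipoles at spacing $\epsilon^{1/5}$ shows that $E_n/\epsilon\to-2n$ as $\epsilon\to0$. A configuration with a weak dipole outside the attractive region has energy at least $-2\epsilon(n-1)$. For small $\epsilon$ and $n\le\kappa+2$, the minimum is therefore attained inside that region.

Convexity of $E_n$ follows from interlacing, an idea familiar from one-dimensional optimal transport [12]. The identity

$$|r|^{-3}=\int_0^\infty12\,t^{-5}(t-|r|)_+\,dt$$

writes the repulsion as a positive superposition of the terms $\binom{n_I}{2}$, where $n_I$ counts the weak dipoles in an interval $I$.

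Merge two configurations with $n-1$ and $n+1$ weak dipoles, and deal the ordered points alternately into two sets. The one-body terms are unchanged. The two counts in any interval now differ by at most one, so the repulsion does not increase. Hence $E_{n+1}+E_{n-1}\ge2E_n$. For $1\le n\le\kappa+1$ we can start from minimizers, and the intervals containing all the points make the inequality strict.

Choose a line $\mu_1^\circ+n\mu_2^\circ$ through $(\kappa,E_\kappa)$ as follows.

- For $p\ge2$, it also passes through $(\kappa+1,E_{\kappa+1})$.
- For $p=1$, its slope ranges over a compact subinterval of $(E_\kappa-E_{\kappa-1},\,E_{\kappa+1}-E_\kappa)$.

Call $n$ *allowed* if $E_n$ lies on this line. Convexity and $E_0=0$ give

$$
\mu_1^\circ\le0,\qquad\mu_2^\circ\le-\epsilon,\qquad E_n-\mu_1^\circ-n\mu_2^\circ\ge c(n+1)\quad(n\text{ not allowed}). \tag{5}
$$

Now restore $g$. A *cluster* is a strong dipole with an allowed number $\kappa+s$ of weak dipoles within $\sqrt2g$ of it. Its total dipole is $De^{\lambda s}$, where $D=1+\kappa\epsilon$ and $\lambda=\ln(1+\epsilon/D)$. For a set of clusters, let $U_{\rm pt}$ be the $1/r^3$ energy of these total dipoles placed at the positions $x_k$.

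**Lemma 1.** *From any finite configuration one can discard $N_d$ molecules, leaving only clusters at mutual distances at least $\sqrt g$, in such a way that the original configuration obeys*

$$
U-g^{-3}(\mu_1^\circ N_1+\mu_2^\circ N_2)\ge(1-C\sqrt g)\,U_{\rm pt}+c\,g^{-3/2}N_d . \tag{6}
$$

*Proof.* Let $M_\alpha$ be the largest number of molecules of wire $\alpha$ in a closed interval of length $3g$. In units of $g^{-3}$, some strong dipole can be removed with a gain of at least $(M_1-1)^3/27-2\epsilon M_2$. If $M_2\ge1$, some weak dipole can be removed with a gain of at least $\epsilon^2(M_2-1)^3/27-2\epsilon M_1+\epsilon$.

If both gains were below $\epsilon$, we would have

$$(M_1-1)^3<27\epsilon(2M_2+1),\qquad (M_2-1)^3<54M_1/\epsilon .$$

For small $\epsilon$ this is impossible when $M_1\ge2$. We can thus remove molecules, gaining at least $\epsilon g^{-3}$ each time, until the strong dipoles are more than $3g$ apart.

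Next remove each weak dipole farther than $\sqrt2g$ from all strong ones. This again gains at least $\epsilon g^{-3}$. What remains consists of groups, each containing one strong dipole, and different groups repel.

By (5), removing a group of disallowed size gains $cg^{-3}$ per molecule. Removing a cluster within $\sqrt g$ of another gains at least $g^{-3/2}$. The surviving clusters have nonnegative internal energy relative to the chosen line. Their mutual interactions equal the point values up to a factor $1+O(\sqrt g)$. ∎

### The dressed interaction

Consider point clusters at $x_k=k+\lambda u_k$. To second order in $\lambda$, the pair $k,\ l=k+n$ contributes $D^2\lambda^2$ times

$$
\frac{(s_k+s_l)^2}{2n^3}-\frac{3(s_k+s_l)(u_l-u_k)}{n^4}+\frac{6(u_l-u_k)^2}{n^5}.
$$

Minimizing over $u$ in Fourier space gives $\frac12\sum_{k,l}J_{k-l}s_ks_l$, with $\hat J$ as in (3).

**Lemma 2.** *$J''_n>0$ for all $n\ge2$. As $n\to\infty$, $J_n\simeq1/(4n^3)$ and $J''_n\simeq3/n^5$.*

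*Proof.* Put $z=\cos\omega$, $d\sigma=t^2dt/2$ on $t>0$, and $G=(\cosh t-z)^{-1}$. Insert $n^{-3}=\int e^{-nt}d\sigma$, together with its first two derivatives in $n$, into (3). Summing the geometric series gives

$$
\hat J=2\zeta(3)+\int(z-e^{-t})\,G\,d\sigma-(1+z)\frac{A^2}{B},\qquad A=\int t\,G\,d\sigma,\qquad B=\int t^2\coth\tfrac t2\;G\,d\sigma .
$$

The function $B$ has no zeros outside the cut $[1,\infty)$, so $\hat J$ is analytic there. With $\varrho=A/B$ we have $A^2/B=2(\mathrm{Re}\,\varrho)A-|\varrho|^2B$. Use also $(1+z)G=(1+\cosh t)G-1$ and $1+\cosh t=\sinh t\coth\frac t2$. The imaginary part then becomes a perfect square:

$$
\mathrm{Im}\,\hat J=\mathrm{Im}\,z\int|G|^2\sinh t\,\big|1-\varrho(z)\,t\coth\tfrac t2\big|^2d\sigma .
$$

Thus $\hat J$ maps the upper half-plane into itself. By Nevanlinna's theorem [13], it is a real constant, plus $bz$ with $b\ge0$, plus the regularized Cauchy integral of the positive measure $\pi^{-1}\mathrm{Im}\,\hat J$ on the cut.

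The Cauchy integrals above have locally Lipschitz densities that vanish at $z=1$. They therefore extend continuously to the cut. Moreover, $B\ne0$ there, since $\mathrm{Im}\,B>0$ for $z>1$ and $B(1)>0$.

The Fourier coefficients of $G$ are $e^{-|n|t}/\sinh t$. Consequently, for $n\ge1$,

$$
J_n=\frac b2\,\delta_{n,1}+\int_0^\infty e^{-nt}\,\frac{t^2}2\,\big|1-\varrho(\cosh t+i0)\,t\coth\tfrac t2\big|^2dt .
$$

Since $A(1)=6\zeta(3)$ and $B(1)=24\zeta(3)$, the squared modulus tends to $1/4$ as $t\to0$. Taking a second difference multiplies the integrand by $2\cosh t-2>0$. All three claims follow. ∎

### Stability of the classical chain

Write $\mu_\alpha=g^{-3}\mu_\alpha^\circ+\mu'_\alpha$ and $P=3\zeta(3)D^2$. For a periodic chain of point clusters with bonds $r_k$, define

$$
X=\sum_k\Big[\sum_{n\ge1}\frac{D^2e^{\lambda(s_k+s_{k+n})}}{(r_k+\dots+r_{k+n-1})^3}+Pr_k-\mu'_1-(\kappa+s_k)\mu'_2\Big],
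$$

where $k$ runs over one period.

The reference word is $s_k^*=\lfloor k\rho\rfloor-\lfloor(k-1)\rho\rfloor$. The *reference chain* has this word and the bonds $r^*$ that minimize $X$ for it. For $p=1$ take $\mu_2'=0$. For $p\ge2$ take

$$
\mu_2'=D^2\big[2\zeta(3)\lambda+\lambda^2\tilde\mu\big],\qquad\tilde\mu=\frac{J_0}2+\sum_{n\ge2}nJ''_n\sigma_n .
$$

Here $\sigma_n=\lfloor n\rho\rfloor$ if $p\nmid n$, and $\sigma_n=n\rho-\frac12+v$ if $p\mid n$. The parameter $v$ ranges over a compact subinterval of $(-\frac12,\frac12)$. In both cases, fix $\mu_1'$ so that $X=0$ on the reference chain.

As $v$ varies, or $\mu_2^\circ$ when $p=1$, the chemical potentials trace a segment of constant $p\mu_1+q\mu_2$. We choose the compact range so that $\mu_2$ varies by $\theta\Delta_\nu$, which is possible because $D\lambda=\epsilon+O(\epsilon^2)$. The set $\mathcal O$ is the $\tau$-neighborhood of this segment. In $X$ we always use the values on the segment.

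Call $k$ a *fault* if $s_k\dots s_{k+2p-1}$ is not a piece of $s^*$. Otherwise these letters fix the phase of the pattern, and hence a reference bond $r_k^*$. At a fault put $r_k^*=1$. Let $\phi(u)=\min(u^2,|u|)$.

**Lemma 3.** *For small $\epsilon$, we have $r^*=1+O(\epsilon)$, and every periodic chain obeys*

$$
X\ge c\sum_k\big[\mathbf 1_{k\text{ is a fault}}+\phi(r_k-r_k^*)\big]. \tag{7}
$$

*Straining $n$ periods of the reference chain uniformly by a small amount $u$ costs at most $Cnu^2$.*

*Proof.* **Elastic relaxation.** At $\lambda=0$, the bonds $r_k=1$ balance the pressure. The bond Hessian of $X/D^2$ is

$$12\sum_{n>|k-l|}(n-|k-l|)\,n^{-5}.$$

Its diagonal is $12\zeta(4)$, and its off-diagonal row sum is $12[\zeta(3)-\zeta(4)]$, less than one eighth of the diagonal.

The Neumann series for its inverse therefore converges in the norm $\|M\|=\sup_{k,l}(1+|k-l|)^3|M_{kl}|$. Indeed, in a product of $j$ factors, one step has length at least $|k-l|/j$, which costs only a factor $j^4$. Matrix multiplication is continuous in this norm.

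The implicit function theorem in $\ell^\infty$ now gives equilibrium bonds $r(s)=1+O(\lambda)$ for all $s\in[0,1]^{\mathbb Z}$. For periodic $s$ they are the minimizers, because $X$ is convex in $r$.

After their explicit powers of $\lambda$ are extracted, all second derivatives of $X$ differ from their values at $\lambda=0$ by $O(\lambda)$ in the above norm. Hence $\|\partial r/\partial s\|\le C\lambda$. The Hessian of the relaxed energy with respect to $s$ is $D^2\lambda^2[J+O(\lambda)]$. Integrating along $ts$, with $0\le t\le1$, gives

$$
\min_rX=N\cdot\text{const}+D^2\lambda^2\Big[\tfrac12\sum_{k,l}J_{k-l}s_ks_l-\tilde\mu\sum_ks_k+\lambda\sum_kR_k(s)\Big], \tag{8}
$$

where $N$ is the period. The functions $R_k$ are translation covariant and bounded. Flipping $s_l$ changes $R_k$ by at most $C(1+|k-l|)^{-3}$. The constants in these bounds are uniform in $\lambda$.

**Order of the word.** There are no faults when $p=1$, so let $p\ge2$. We use the block-count decomposition of a convex lattice gas [8,9]. Put $S_{k,n}=s_k+\dots+s_{k+n-1}$. Since $J_l=\sum_{n>l}(n-l)J''_n$, the first two terms in the bracket of (8) equal

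$$
\sum_{n\ge2}J_n''\sum_k\Big[\binom{S_{k,n}}2-\sigma_nS_{k,n}\Big].
$$

Each summand is minimal exactly when $S_{k,n}\in\{\lfloor n\rho\rfloor,\lceil n\rho\rceil\}$. Otherwise it exceeds its minimum by at least $\frac12-|v|$. The word $s^*$ attains all these minima at once.

A string of $2p$ letters with optimal counts for all $n\le p$ is $p$-periodic and balanced, and so is a piece of $s^*$ [8,9]. By Lemma 2, each fault therefore costs a positive amount independent of $\lambda$.

At distance $t$ from the nearest fault, $R_k$ and $r_k(s)$ differ from their reference values by $O((1+t)^{-2})$. Incomplete periods contribute $O(p)$ per fault. The last term in (8) thus changes the cost by only $O(\lambda)$ per fault. For small $\lambda$ we obtain $\min_rX\ge c\,\#\text{faults}$. The same estimate gives $\sum_k(r_k(s)-r_k^*)^2\le C\,\#\text{faults}$.

**Bond fluctuations.** Every term of $X$ is convex in $r$. The nearest-neighbor terms alone give $X-\min_rX\ge c\sum_k\phi(r_k-r_k(s))$. Together with the preceding bounds, this proves (7). The bound on the strain energy follows by Taylor expansion at the stationary point $r^*$. ∎

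For each $\rho$, the values of $\tilde\mu$ with $|v|<\frac12$ form an interval of length $w_p$. These intervals are disjoint, since $\rho$ is the unique optimal density in its own interval. Exactly $n-1$ fractions in $(0,1)$ have a denominator dividing $n$, so

$$
\sum_{0<\rho<1}w_p=\sum_{n\ge2}n(n-1)J_n''=2\sum_{n\ge1}J_n .
$$

This is the distance between the thresholds for the empty and the full lattice gas. It is the classical completeness argument [8–10], applied to the dressed interaction.

### Locating a defect

Divide the reference chain into *cells* of $p$ clusters, with boundaries at bond midpoints and with clusters $1,\dots,p$ forming one cell. The walls are two half-infinite reference chains ending at cell boundaries at $0$ and $L$. Their clusters are frozen in their minimizing shapes. Labels continue through the frozen molecules, and the last frozen molecule on the left of each wire has label $0$.

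We use two variational operations.

*Measurement.* Let $F$ be a Lipschitz function of the positions. Let $\chi$ be smooth and supported in $[-1,1]$, with $\int\chi^2=1$. Measuring $F$ to precision $\eta$ means replacing $\Psi$ by the family $\eta^{-1/2}\chi((F-\xi)/\eta)\Psi$, indexed by the record $\xi$. The IMS localization identity [14] shows that the mean energy increases by at most

$$
C\gamma\,\eta^{-2}\sup|\nabla F|^2 .
$$

Costs add in expectation, even when later measurements are chosen from earlier records.

*Replacement.* Fix the positions of a chosen set of labeled molecules. Then $\Psi$ is a trial function for the others. Multiply it by $n$ new wave packets of width $\eta$ placed in the vacated region. The energy of this trial state is at least $\Omega_0$. Integrating over the fixed positions and dropping their kinetic energy gives

$$
Y\ge\langle\text{potential energy released}\rangle-C\gamma\eta^{-2}n . \tag{9}
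$$

The potential energy here includes the chemical-potential terms.

**Lemma 4.** *Let $t_i$, $i\in\mathbb Z$, be functions with values in $[-1,1]$, equal to $-1$ for $i\le i_-$ and to $+1$ for $i\ge i_+$. Suppose that each coordinate enters at most one $t_i$ and that $|\nabla t_i|^2\le A$. There is a sequence of measurements of total cost at most $C\gamma A$, independent of $i_+-i_-$, which returns an index $i$ such that*

$$
t_i\le\tfrac12,\qquad t_{i+1}\ge-\tfrac12
$$

*on the support of the final state.*

*Proof.* The mean of $2^n$ consecutive $t_i$ has squared gradient at most $2^{-n}A$. We measure such means to precision $\delta_n=2^{-n/4}/26$, at a cost $C\gamma A\,2^{-n/2}$ each.

We maintain two adjacent blocks of equal length, the left with mean at most $e$ and the right with mean at least $-e$. Sufficiently long blocks meeting at $i_-$ satisfy this with $e=0$.

Halve both blocks and measure the four means. A half of the left block has record at most $e+\delta_n$, and a half of the right block has record at least $-e-\delta_n$. Moving from the first to the second, we find two adjacent halves whose records obey these two inequalities. They become the new pair, with $e$ increased by $2\delta_n$.

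Continue down to single indices. The total increase is $2\sum_n\delta_n<\frac12$, and the costs form a convergent geometric series. ∎

Let $[u]$ denote $u$ clipped to $[-1,1]$. Lemma 4 with $t_j=[(y_j-z)/\eta]$ finds the labels adjacent to a given point $z$, and likewise for wire 1. We can then measure successive molecules outward to precision $\eta$. We call this *inspecting* an interval. It costs at most $C\gamma\eta^{-2}(n+1)$ if $n$ molecules are recorded in the interval, even when the ends are chosen from the record.

**Lemma 5.** *In every state, the number $N_I$ of molecules in a unit interval obeys $\langle N_I\rangle\le C(1+Y)$.*

*Proof.* Inspect $I$. Extend each end until a wall is reached, or a gap of length $2g$ that is empty in both wires. Delete the $N$ mobile molecules found. They repel everything else, so Lemma 1 bounds the energy released from below by

$$\tfrac12U_{\rm pt}+cg^{-3/2}N_d-CN .$$

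Suppose $n$ of the surviving clusters lie within distance 1 of $I$. Then $U_{\rm pt}\ge(n-1)_+^4/27$. Every other cluster has its own discarded molecule next to it on the side facing $I$, because clusters are $\sqrt g$ apart and no gap was found. Hence $N\le C(n+N_d)$.

For small $g$, the energy released is therefore at least $N-C$. The inspection costs at most $(N+1)/2$ for small $\gamma$. Equation (9) gives the claim. ∎

### Energy of a defect

Call a point $z$ *ordered* if $[z-10p,\,z+10p]$ is covered by a run of consecutive clusters that follows $s^*$, has all bonds in $[0.9,1.1]$, and contains no other molecules. Points far inside the walls are always ordered.

**Lemma 6.** *There is $\Delta_0>0$ such that $Y\ge2\Delta_0$ whenever some fixed point $z$ is not ordered in any configuration in the support of the state.*

*Proof.* **The window.** A *block* consists of $K$ cells of a translate of the reference chain, with translations taken from a grid of spacing $\delta/4$. It is *clean* if the molecules recorded in it match those of the reference chain one to one, each within $\delta$.

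Inspect outward from $z$. Let $z_+$ be the first point beyond $z+K$ at which a clean block begins, or $L$ if there is none before $L$. Define $z_-$ in the same way on the left. The window $W=[z_-,z_+]$ has length $|W|\ge K/2$ and is flanked by clean blocks.

Fix a record. Let $Y'$ and $\langle\cdot\rangle'$ refer to the normalized state after the inspection. Delete the mobile molecules recorded in $W$. Insert an integer number of reference cells, strained uniformly by $O(1/|W|)$ to fill $W$.

**The exterior.** We first compare the true exterior with two ideal half-chains of point dipoles ending at $z_\pm$. Every retained molecule is at least $0.4$ away from those deleted or inserted.

Consider a molecule in $W$ at distance $t$ from an end. Replacing the clean block by the ideal one changes its energy by at most $C\delta(1+t)^{-3}$. The rest of the ideal half-chain contributes at most $C(K+t)^{-2}$.

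The true molecules beyond the block repel the contents of $W$. For the deleted molecules this only increases the energy released. A remote molecule at distance $t\ge K/2$ from $W$ has energy at most $Ct^{-2}$ with all inserted molecules together.

The total loss from idealizing the exterior is thus at most $C\delta+\sum_Iu_IN_I$, with nonnegative weights satisfying $\sum_Iu_I\le C(\delta+1/K)$. By Lemma 5, its expectation is at most

$$C(\delta+1/K)(1+Y').$$

**The interior.** Apply Lemma 1 to the old contents of $W$. The discarded molecules have positive energy in the field of the half-chains, so we may drop that energy.

Join the surviving clusters to the half-chains, close them into a ring, and let its length tend to infinity. Let $X$ be the resulting excess and put $Z=X+N_d$. The same construction for the inserted chain gives an excess of at most $C/|W|$, by Lemma 3. The two rings have equal length, so the pressure terms cancel.

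Bonds shorter than $\frac12$ each cost $c$ in (7). Both the number of molecules in $W$ and their point interaction energy are therefore at most $C(|W|+Z)$. The remaining errors come from:

- the factor $C\sqrt g$ in (6);
- the shifts of the chemical potentials by at most $\tau$;
- the finite size and the kinetic energy of the inserted clusters.

Together they are $o(1)(|W|+Z)$. The bounded terms $\mu'_\alpha$ on discarded molecules are absorbed by $cg^{-3/2}N_d$. Equation (9) now gives

$$
Y'\ge\tfrac12\langle Z\rangle'-o(1)|W|-C(\delta+1/K)(1+Y'). \tag{10}
$$

**Two lower bounds on $Z$.** First, $Z\ge c_0$ for a constant $c_0>0$ independent of $K$ and $\delta$. Otherwise $N_d=0$, and by (7) there are no faults and all bonds are close to 1. The point $z$ would then be ordered.

Second, $Z\ge c'|W|$. Divide $W\setminus[z-K,z+K]$ into intervals of length $2p(K+4)$, apart from two remainders. None contains a clean block. Each must therefore contain a discarded molecule, a fault, or a bond differing from its reference value by at least $c'$. A bond that spans many intervals contributes to (7) in proportion to its length. Hence $Z\ge c'(|W|-CK)$. Combining this with $Z\ge c_0$ and decreasing $c'$ gives the second bound.

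**Conclusion.** Choose $K$ and $\delta$ so that $C(\delta+1/K)\le\min(1,c_0/8)$. Choose the later parameters so that $o(1)|W|\le Z/8$. Then (10) yields $Y'\ge\langle Z\rangle'/8$.

The number of molecules inspected is at most $C(|W|+Z+K)$, so the inspection costs $o(1)\langle Z\rangle$. Averaging over records gives

$$Y\ge\big(\tfrac18-o(1)\big)\langle Z\rangle\ge c_0/10 .$$

Take $\Delta_0=c_0/20$. ∎

### Locking and compressibility

*Proof of (i).* Let $j(k)$ be the label of the last weak dipole to the left of $x_k+\frac12$. Inside the left wall, $j(k)=\lfloor k\nu\rfloor$. Inside the right wall, $j(k)=N_2+\lfloor(k-N_1)\nu\rfloor$.

The average of $pj(k)-qk$ over a period therefore differs by $Q$ between the two walls. If $Q\ne0$, there is a $k_0$ for which the integer $j(k_0+pi)-qi$ takes different values as $i\to\pm\infty$. Let $j_0$ be the larger value and put

$$
t_i=\pm\big[\,4\,(y_{j_0+qi}-x_{k_0+pi}-\tfrac12)\,\big]. \tag{11}
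$$

For one choice of sign, these functions satisfy Lemma 4 with $A=32$. Apply that lemma. Then measure $x_{k_0+pi}$ to precision $\eta$, obtaining a record $z$.

Suppose $z$ were ordered. No weak dipole would lie within $\frac14$ of $x_{k_0+pi}+\frac12$ or of $x_{k_0+p(i+1)}+\frac12$, and exactly $q$ would lie between these points. This forces $t_i=t_{i+1}=\pm1$, contradicting Lemma 4.

Lemma 6 therefore applies to every record. The measurements cost $o(1)$, so $Y\ge\Delta_0$. ∎

*Proof of (ii).* The segment was constructed above. Along it, $\hat\Omega$ changes by $-Q\,\delta\mu_2/p$, while $\Omega_0$ is constant by (i). Apply $Y\ge0$ at the endpoint where $\delta\mu_2$ has the sign of $Q$. ∎

*Proof of (iii).* Constants in this proof may depend on all parameters except $L$. Partition the line into unit intervals. The intrawire repulsion grows as $N_I^4$, while the attraction is at least $-C\sum_IN_I^2$. The interaction is thus superstable and has an integrable tail. The pressure $\mathcal P=-\lim\Omega_0/L$ exists for hard walls by the standard subadditivity argument [15].

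In a ground state, the kinetic energy, the intrawire energy and $\sum_I\langle N_I^2\rangle$ are all $O(L)$. The frozen chains add a positive potential decaying as the inverse square of the distance. This changes $\Omega_0$ by $O(\sqrt L)$, so both boundary conditions give the same pressure.

By (i), $\mathcal P$ depends in $\mathcal O$ only on $p\mu_1+q\mu_2$. Every subgradient of $\mathcal P$, and hence every coexisting pair of densities, has ratio $q/p$. The reference trial state gives $\mathcal P\ge P-o(1)>0$, so the density is positive and $\mathcal P$ is strictly increasing.

Suppose $\mathcal P$ were affine on a segment whose endpoints have pressures $\mathcal P_-<\mathcal P_+$. Take a hard-wall ground state at the midpoint, dilate it by a factor $1+t$, and call its energy $E(t)$. Use the dilations $t>0$ and $-t$ as trial states at the lower and upper endpoints, respectively. Adding the two inequalities gives

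$$
E(t)+E(-t)-2E(0)\ge t(\mathcal P_+-\mathcal P_-)L-o(L).
$$

The kinetic and intrawire energies scale homogeneously, and $|z^2V_g''(z)|\le C(1+|z|)^{-3}$. The left side is therefore at most $Ct^2L$. This is a contradiction for small $t$. ∎

### Decay of correlations

*Proof of (iv).* For a point $u$ and a label $k$, consider the inequality $|x_k-u|\le1$, together with

$$
0.8\le x_{l+1}-x_l\le1.2,\qquad y_{\lfloor l\nu\rfloor}\le x_l+\tfrac14,\qquad y_{\lfloor l\nu\rfloor+1}\ge x_l+\tfrac34\qquad(|l-k|\le p+2).
$$

Let $v_k\ge0$ be their largest violation and put $e(u)=\min(1,\,20\min_kv_k)$.

**A local energy bound.** Inspect a fixed neighborhood of $u$ covering $[u-10p-2,\,u+10p+2]$. By Lemma 5 this costs $o(1)(1+Y)$. There are three kinds of record.

1. The record shows that $u$ is not ordered. Lemma 6 gives $Y'\ge2\Delta_0$.
2. It is ordered up to errors of order $\eta$, but $j(k)\ne\lfloor k\nu\rfloor$ for a nearby $k$. Use (11) between the left wall and $k$, continuing $t_i$ as a constant beyond $k$. The proof of (i) gives $Y'\ge\Delta_0$.
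3. It is ordered up to errors of order $\eta$, and $j(k)=\lfloor k\nu\rfloor$ for all nearby $k$. Then $e(u)=0$.

Hence $Y\ge\Delta_0\langle e(u)\rangle-o(1)(1+Y)$.

It suffices to treat large $R$. Let $F$ be the average of $e(u)$ over the middle half of the interval separating the supports of $f$ and $f'$. Then every state obeys

$$
Y\ge\tfrac12\Delta_0\big(\langle F\rangle-\tfrac14\big). \tag{12}
$$

Almost everywhere, $e(u)$ has at most two nonzero partial derivatives. They are bounded and belong to molecules within distance $C$ of $u$. Therefore each derivative of $F$ is at most $C/R$, and their absolute values sum to at most $C$. It follows that $|\nabla F|^2\le C/R$.

**An Agmon estimate** [16]. Let $\Psi$ be a ground state and put $\Phi=e^{\beta F}\Psi$. The eigenvalue equation gives $Y(\Phi)\le C\gamma\beta^2/R$.

For $0\le\beta\le c\sqrt R$ with $c$ small, (12) then gives $\langle F\rangle_\Phi\le5/16$. Since $\partial_\beta\ln\|\Phi\|^2=2\langle F\rangle_\Phi$, we have $\|\Phi\|^2\le e^{5\beta/8}$. Applying Lemma 5 to $\Phi$ yields

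$$
\big\langle(1+N_I)\,\mathbf 1_{F\ge1/2}\big\rangle_\Psi\le Ce^{-\beta}\|\Phi\|^2\le Ce^{-3\beta/8}. \tag{13}
$$

**Transfer of molecules.** A correlator connects two configurations that differ by moving $n_1$ strong and $n_2$ weak dipoles from one side of the interval to the other. This shifts the labels near $u$ by $n_1$ and $n_2$.

If both configurations had $e(u)<1$, then

$$\lfloor(l-n_1)\nu\rfloor=\lfloor l\nu\rfloor-n_2$$

would hold for $p$ consecutive values of $l$. Summing gives $pn_2=qn_1$.

For any operator that changes $Q$, one of the two configurations therefore has $e(u)=1$ at each $u$. At least one of them has $F\ge\frac12$.

For a single field operator, the Cauchy–Schwarz inequality, Lemma 5 and (13) bound the correlator by $Ce^{-c\sqrt R}$. For fermions, smeared products of field operators are bounded, and (13) applies to them directly. ∎
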